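# Site patterns on four leaves determine strongly tree-child networks of every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Jukes–Cantor model, a phylogenetic tree can be recovered from the distribution of site patterns at its leaves. For strongly tree-child networks, the corresponding statement was known only up to level two. We show that no bound on the level is needed. For generic parameters, the distributions on sets of at most four leaves determine a binary strongly tree-child network, apart from the directions inside triangles, which are known not to be identifiable. The competing network may have any number of reticulations and any parameters. The proof recognises cherries and reticulated cherries from four-leaf distributions, and it gives a polynomial-time reconstruction algorithm.

**Keywords:** Tree-child networks · identifiability · Jukes–Cantor model · reticulated cherries

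## 1 Introduction

A phylogenetic network describes an evolutionary history in which lineages merge as well as split. Together with a model of substitution, it defines a probability distribution on the columns of a sequence alignment. The network can be inferred consistently from sequences only if it is *identifiable*, that is, determined by this distribution. It is *generically identifiable* if this holds for all parameters outside a proper algebraic subset.

For trees, identifiability is classical. For networks, progress has been measured by the *level*, the largest number of reticulations in a biconnected component. Gross and Long [9] and Gross et al. [10] proved generic identifiability for classes of triangle-free level-one networks. The next step was taken by Englander et al. [7].

**Theorem 1.** *Under the Jukes–Cantor model, binary, triangle-free, strongly tree-child networks of level at most two are generically identifiable.*

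More recently, Brits et al. [3] removed the genericity assumption at level one, and showed how to distinguish trees from networks of any level. Other results at unbounded level concern particular features of a network, or other settings. Allman et al. [1] identify a class of galled tree-child networks from quartet concordance factors, while Francis and Moulton [8] study tree-child networks under a recombination-mutation model. See [13] for a survey. There are two obstacles to extending Theorem 1. The restriction of a tree-child network to four leaves need not be tree-child and can have any level, so there is no finite list of small cases to compute. Also, four-leaf restrictions do not in general determine a network of level three (see [11]).

In this paper, we remove the bound on the level. The strategy is the one with which Linz and Semple [12] reconstructed normal networks from their displayed caterpillars: recognise a cherry or a reticulated cherry from data on four leaves, reduce it, and recurse. They observed that displayed trees do not determine a tree-child network, so our recognition step is algebraic. It rests on unique factorisation of the polynomials that define the model. We reduce a reticulated cherry by cutting an arc, as in Bordewich and Semple [2].

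We need some definitions to state the result. Let $X$ be a finite set with $|X|\ge2$, whose elements are called *leaves*. Consider an acyclic digraph without parallel arcs in which

1. one leaf $r$, the *source*, has in-degree zero and out-degree one, and all other leaves have in-degree one and out-degree zero;
2. every other vertex is a *tree vertex* (in-degree one, out-degree two) or a *reticulation* (in-degree two, out-degree one); and
3. every vertex with a child has a child that is not a reticulation.

Forgetting the directions of all arcs, except those into reticulations, gives a *strongly tree-child network* $N$ on $X$. We call the digraph an *orientation* of $N$. These are the binary semi-directed networks all of whose rootings are tree-child; we have merely moved the root to a leaf. They include the semi-directed versions of all normal networks and of all tree-child networks with an outgroup. Two such networks on $X$ are *equivalent* if they are isomorphic, by a map fixing $X$, once the directions of the edges in triangles are forgotten.

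In the *Jukes–Cantor model*, each edge $e$ has a length $t_e>0$, and the two arcs into each reticulation have positive inheritance probabilities $\gamma_e$ summing to one. A site independently chooses one arc into each reticulation, and evolves on the resulting tree from a uniform state. Along $e$, it keeps its state with probability $\exp(-4t_e/3)$, and otherwise draws one of the four states uniformly. Put
$$w(e)=\gamma_e\exp(-4t_e/3),$$
where $\gamma_e=1$ if $e$ is undirected. The maps $w$ that arise, called *weightings*, are those with values in $(0,1)$ for which the weights of the two arcs into each reticulation sum to less than one. The distribution of states at the leaves depends only on $N$ and $w$. Our main result is the following.

**Theorem 2.** *Let $N$ be a strongly tree-child network on $X$. The following hold for every weighting $w$ of $N$ outside the zero set of some non-zero polynomial.*

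*(i) If $N'$ is a strongly tree-child network on $X$ with any weighting $w'$, and $(N,w)$ and $(N',w')$ give the same distribution on every set of at most four leaves, then $N$ and $N'$ are equivalent.*

*(ii) Up to equivalence, $N$ can be reconstructed from these distributions with $O(|X|^6)$ exact arithmetic operations and comparisons.*

Equivalence cannot be replaced by isomorphism, since the directions in a triangle are not generically identifiable [6, Theorem 3.5]. Nor can the theorem hold for all networks, since networks with stacked reticulations can have identical models [14].

Section 2 develops the algebraic tools, and Section 3 uses them to recognise cherries. Section 4 proves Theorem 2 and describes the algorithm. In Section 5, we determine exactly which numerical parameters are identifiable when there are no triangles.

We do not settle whether the exceptional set in Theorem 2(i) is empty, or whether the theorem extends to the Kimura models. At level one, both questions have positive answers for the full leaf distribution [3].

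## 2 Preliminaries

From now on, *network* means strongly tree-child network. In an orientation, every vertex has a *tree path*: a directed path to a leaf other than the source on which no vertex after the first is a reticulation. Reversing a tree path of the source gives another orientation. So we can always choose the source to differ from a given leaf.

### 2.1 Profiles and generic weightings

We use the random cluster description of the model (see, for example, [4]). Declare each undirected edge $e$ *open* with probability $w(e)$. At each reticulation, declare at most one incoming arc open, choosing $e$ with probability $w(e)$. All these choices are independent. Giving each component of the open subgraph an independent uniform state yields the Jukes–Cantor distribution.

A subgraph is *admissible* if it contains at most one arc into each reticulation. In any orientation, its in-degrees are at most one. Hence it is a forest, and an admissible path consists of two directed paths, possibly trivial, leaving a common vertex, its *top*.

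For a set $A$ of vertices, let $P(A)$ be the probability that $A$ lies in one open component. We write $P(xyz)$ for $P(\{x,y,z\})$, and so on. Then $P(A)$ is the sum, over all minimal admissible trees containing $A$, of the product of their weights. It has degree at most one in each weight. Therefore, in any factorisation of $P(A)$, the factors have disjoint sets of variables, and the monomials of $P(A)$ are exactly the products of monomials of the factors.

Let $P(xy|zt)$ be the probability that $x,y$ lie in one open component and $z,t$ lie in another. This is also a polynomial in the weights. It is positive exactly when there are disjoint admissible paths from $x$ to $y$ and from $z$ to $t$. It then stays positive if the weight of an edge on neither path is set to zero.

The *profile* of $(N,w)$ consists of the numbers $P(xy)$, $P(xyz)$, $P(xyzt)$ and $P(xy|zt)$ for distinct leaves.

**Lemma 1.** *The distributions on sets of at most four leaves determine the profile.*

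*Proof.* Let $\sigma$ be a partition of a set of at most four leaves. A pattern that is constant on the parts of $\sigma$, with different states on different parts, has probability $\sum_\tau 4^{-|\tau|}\Pr(\tau)$. Here $\tau$ ranges over the refinements of $\sigma$, and $\Pr(\tau)$ is the probability that the open components induce $\tau$. This triangular system determines every $\Pr(\tau)$. ∎

A weighting is *generic* if its values are algebraically independent over $\mathbb Q$. An equation between rational functions over $\mathbb Q$ that holds at a generic weighting is an identity. We use this without further comment.

### 2.2 Restrictions and attachment points

Let $Y\subseteq X$ with $|Y|\ge2$. Let $N_Y$ be the union of the admissible paths between leaves in $Y$; vertices of degree two are not suppressed. A *$Y$-tree* is an admissible tree with leaf set $Y$. Every admissible path extends to an admissible spanning tree, so every edge of $N_Y$ lies in a $Y$-tree.

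Fix an orientation with source $r$, and let $\rho$ be the last vertex that lies on every directed path from $r$ to $Y$. Thus $\rho=r$ if $r\in Y$, and otherwise $\rho$ is a tree vertex. The next lemma records standard properties of $N_Y$.

**Lemma 2.**

*(i) $N_Y$ is the union of the directed paths from $\rho$ to $Y$.*

*(ii) Every arc into a vertex of $N_Y$ other than $\rho$ belongs to $N_Y$. In particular, the two arcs into a reticulation of $N_Y$ lie on a common cycle of $N_Y$, and so every bridge of $N_Y$ is undirected.*

*(iii) An admissible path with both ends in $N_Y$ is contained in $N_Y$.*

*Proof.* (i) Take an admissible path between two leaves of $Y$, and a directed path from $r$ to its top. The latter contains $\rho$, which gives one inclusion.

The other inclusion is clear if $r\in Y$. Otherwise, Menger's theorem gives directed paths $D_1,D_2$ from $\rho$ to $Y$ that meet only in $\rho$. Their union is admissible. Let $e\notin D_1\cup D_2$ lie on a directed path from $\rho$ to $Y$, and let $D$ be the maximal subpath containing $e$ with no interior vertex on $D_1\cup D_2$. Say $D$ starts on $D_1$. If $D$ ends on $D_1$, reroute $D_1$ along $D$. If not, take $D$, continued along $D_2$ if it ends there, together with the part of $D_1$ after the start of $D$. Either way, $e$ lies on an admissible path between two leaves of $Y$.

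(ii) Such an arc lies on a directed path from $r$ to $Y$. This path contains $\rho$ and, by acyclicity, reaches $\rho$ before the arc.

(iii) Otherwise, some non-trivial subpath has both ends but no edge in $N_Y$. By (ii), an end that is not its top equals $\rho$. So one end is a proper ancestor of $\rho$, contradicting (i). ∎

Let $x\in X-Y$. For a vertex $p$ of $N_Y$, let $m_p$ be the probability that $x$ is joined to $p$ by open edges outside $N_Y$. If $m_p>0$, then $x$ *attaches* at $p$, and $p$ is an *attachment point* of $x$ with *mass* $m_p$. Such a vertex has degree two in $N_Y$. We denote its third edge by $f_p$.

**Lemma 3.**

*(i) Let $P(E)$ be a probability of one of the above forms involving $x$ and vertices of $N_Y$, and let $E_p$ be obtained by replacing $x$ with $p$. Then $P(E)=\sum_p m_pP(E_p)$.*

*(ii) The mass $m_p$ is a polynomial in the weights outside $N_Y$, and is divisible by $w(f_p)$. If $w$ is generic, the masses of $x$ and the weights of $N_Y$ are algebraically independent.*

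*(iii) Every vertex of degree two in $N_Y$ is an attachment point of some leaf.*

*Proof.* By Lemma 2(iii), open edges outside $N_Y$ join $x$ to at most one vertex of $N_Y$, and connections between vertices of $N_Y$ use only edges of $N_Y$. By Lemma 2(ii), the states of the edges inside and outside $N_Y$ are independent. This proves (i).

Every path contributing to $m_p$ uses $f_p$, and no path contributing to another mass of $x$ does. This proves (ii).

For (iii), the source attaches at $\rho$ if $\rho\ne r$. At any other vertex of degree two, the third edge is outgoing and begins a directed path to a leaf. This path does not return to $N_Y$. ∎

The next lemma connects the structure of $N_Y$ with the factors of $P(Y)$.

**Lemma 4.**

*(i) An edge that lies in every $Y$-tree is a bridge of $N_{\{i,j\}}$ for some $i,j\in Y$.*

*(ii) Let $p$ have degree two in $N_Y$, and suppose that some $Y$-tree avoids $p$. Then the weights of the two edges of $N_Y$ at $p$ occur in the same irreducible factor $F$ of $P(Y)$. Moreover, $F$ is not a monomial and does not divide $P(Y\cup\{p\})$.*

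*Proof.* (i) Let the edge be $e$, with head $t$. If all of $Y$ could be reached from $r$ without $e$, or could be reached from $t$, then some $Y$-tree would avoid $e$. So there are $i,j\in Y$ such that every directed path from $r$ to $i$ uses $e$, and $j$ is not a descendant of $t$.

Let $D$ consist of $t$ and its descendants in $N_{\{i,j\}}$. Every vertex of $D$ has a directed path to $i$, so $e$ is the only arc entering $D$. No arc of $N_{\{i,j\}}$ leaves $D$. Thus $e$ is a bridge.

(ii) A $Y$-tree contains both edges at $p$ or neither, and both possibilities occur. Hence the two weights occur in one factor $F$, which has a monomial containing neither. If $F$ divided $P(Y\cup\{p\})$, then this polynomial would also have a monomial containing neither. But every admissible tree joining $p$ to $Y$ uses one of the two edges, by Lemma 2(iii). ∎

### 2.3 Chains

For distinct leaves $i,j$, we call $N_{ij}=N_{\{i,j\}}$ a *chain*. Its *blocks* are the components left after deleting its bridges. Every bridge separates $i$ from $j$, so the blocks are ordered from *left* to *right*, beginning with $i$ and ending with $j$. From now on, we exclude these two ends when speaking of blocks. A block is *trivial* if it is a single vertex. Since bridges are undirected,
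$$P(ij)=\prod_{e\text{ a bridge}}w(e)\ \prod_{B}Q_B,$$
where $Q_B$ is the sum of the weight products of the admissible paths across the block $B$.

**Lemma 5.** *Let $B$ be a non-trivial block of $N_{ij}$.*

*(i) The polynomial $Q_B$ is irreducible. It does not divide $P(ijp)$ if $p\in B$ has degree two in $N_{ij}$, and it does not divide $P(ijx)$ if the leaf $x$ attaches in $B$.*

*(ii) At least three undirected edges join $B$ to the rest of $N$. If exactly three edges in total do so, then $B$ is a triangle.*

*Proof.* (i) By Lemma 4(i), each edge of $B$ lies on some, but not all, of the admissible paths across $B$. Suppose that $Q_B$ is a product of two non-constant factors. Colour each edge red or blue according to the factor containing its weight.

For each red edge $e$, there are two paths with the same blue edges, exactly one of which contains $e$. Their symmetric difference is red, contains $e$, and has all degrees even. So a vertex meeting a red edge meets at least two, and likewise for blue. As $B$ is connected, some vertex meets both colours and has degree at least four, a contradiction.

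The claim about $p$ now follows from Lemma 4(ii). If $Q_B$ divided $P(ijx)=\sum_p m_pP(ijp)$, then, by Lemma 3(ii), it would divide each $P(ijp)$. This gives the claim about $x$.

(ii) Let $B$ contain $k$ reticulations. As $B$ has a cycle, $k\ge1$. Let $t$ be the first vertex of $B$ in a topological order. By Lemma 2(ii), $t$ is a tree vertex. Tree paths of $t$ and of the $k$ reticulations are pairwise disjoint, and each leaves $B$ along an undirected edge. With the edge entering $t$, this gives $k+2$ undirected edges.

If only three edges join $B$ to the rest of $N$, then $k=1$. Counting in-degrees shows that $B$ has at most as many edges as vertices. So $B$ is a cycle, and it has three vertices. ∎

By Lemmas 3(iii) and 5(ii), every block contains an attachment point of some leaf.

### 2.4 Matrices on a chain

Fix a chain $N_{ij}$ and put $q=P(ij)$. For a vertex $z$ of $N$ and a number $s>0$, define
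$$M(z)=\begin{pmatrix}P(iz)&P(ijz)/q\\ P(ijz)/q&P(jz)/q\end{pmatrix},\quad
\Lambda(s)=\begin{pmatrix}s&1\\1&1/s\end{pmatrix},\quad
\xi_s=\begin{pmatrix}s\\1\end{pmatrix},\quad \eta_s=\begin{pmatrix}1\\-s\end{pmatrix}.$$
For a leaf $z$, the equation $\det M(z)=0$ is the three-leaf tree invariant used in [3, 7].

We index the entries of a symmetric matrix $C$ and its adjugate by
$$C=\begin{pmatrix}C_1&C_0\\C_0&C_2\end{pmatrix},\qquad C^*=\begin{pmatrix}C_2&-C_0\\-C_0&C_1\end{pmatrix}.$$
Direct calculation gives
$$\Lambda(s)\eta_t=(1-t/s)\,\xi_s,\qquad \Lambda(s)^*\xi_t=(t/s-1)\,\eta_s. \tag{1}$$
If $p$ is a trivial block, then $M(p)=\Lambda(s_p)$, where $s_p=P(ip)$. The numbers $s_p$ strictly decrease from left to right.

To *slide* a block is to multiply the weight of its left bridge by a variable $t$, and that of its right bridge by $1/t$. This does not change connection probabilities between vertices of the chain outside the block. For a vertex inside the block, it changes the entries $(C_1,C_0,C_2)$ of its matrix to $(tC_1,C_0,C_2/t)$.

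**Lemma 6.** *Let $p_1,\dots,p_k$, with $k\ge1$, be distinct vertices of degree two in $N_{ij}$. If $\sum_l m_lM(p_l)$ is singular identically in the weights and in $m_1,\dots,m_k$, then $k=1$ and $p_1$ is a trivial block.*

*Proof.* Each $M(p_l)$ is singular, so $P(ijp_l)^2=P(ij)P(ip_l)P(jp_l)$. By Lemma 5(i), $p_l$ lies in no non-trivial block. Finally, $\Lambda(s)+\Lambda(t)$ is non-singular for $s\ne t$. ∎

Suppose that the block of $y$ is to the left of the block of $z$, and put $K=M(y)$ and $C=M(z)$. The two sides of a bridge between them are independent. Factoring each probability at this bridge gives $P(iz|yj)=0$ and
$$\begin{gathered}
P(iyz)=K_0C_1,\qquad P(jyz)=qK_2C_0,\qquad P(ijyz)=qK_0C_0,\\
P(iy|zj)=P(iy)P(zj)-P(ijyz)=q(K_1C_2-K_0C_0)>0.
\end{gathered} \tag{2}$$

Now let $x$ be a leaf that does not attach in the block of $z$. Write $M(x)=L+R$, where $L$ and $R$ are the sums of $m_yM(y)$ over the attachment points $y$ of $x$ to the left and to the right of that block. By (2) and Lemma 3(i),
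$$\begin{aligned}
P(ixz)&=L_0C_1+R_1C_0, & P(ix|zj)&=q(L_1C_2-L_0C_0),\\
P(jxz)&=q(L_2C_0+R_0C_2), & P(iz|xj)&=q(R_2C_1-R_0C_0),\\
P(ijxz)&=P(ijx)\,C_0.
\end{aligned} \tag{3}$$
Furthermore, $P(ix|zj)>0$ exactly when $L\ne0$, and $P(iz|xj)>0$ exactly when $R\ne0$.

For any leaf $x$ and vertex $z$, with $K=M(x)$ and $C=M(z)$, define
$$H^+(x,z)=\begin{pmatrix}P(iz|xj)/q&K_2C_0-P(jxz)/q\\ P(ixz)-K_0C_1&K_1C_2-K_0C_0-P(ix|zj)/q\end{pmatrix}$$
and $H^-(x,z)=K^*C-H^+(x,z)$. If $z$ is a leaf, both matrices can be computed from the profile. In the situation of (3), substitution gives
$$H^+(x,z)=R^*C,\qquad H^-(x,z)=L^*C. \tag{4}$$

## 3 Recognising Cherries

Let $a,b$ be distinct leaves of a network with $|X|\ge3$. We call $\{a,b\}$ a *cherry* if $a$ and $b$ have a common neighbour, and a *triangular cherry* if their neighbours are distinct vertices of a triangle.

We call $(a,b)$ a *reticulated cherry* if the neighbour $h$ of $b$ is a reticulation, one parent $u$ of $h$ is adjacent to $a$, and the other parent $v$ is not adjacent to $u$. Its *values* are
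$$\alpha=w(ua),\qquad \delta=w(uh)w(hb).$$
With $\varepsilon=w(vh)w(hb)$, every entry of the profile involving $b$ satisfies
$$P(E)=\delta P(E_u)+\varepsilon P(E_v). \tag{5}$$

We give three tests on the profile. We first show that, for a generic weighting, a pair passing a test is a cherry of the appropriate kind. We then show that, for every weighting, some pair passes a test.

**Lemma 7.** *Let $b\in X-Y$, and suppose that every admissible path from $b$ to another leaf meets $N_Y$. Then the neighbour of $b$ either lies in $N_Y$ or is a reticulation with both parents in $N_Y$.*

*Proof.* Choose an orientation with source $r\ne b$. If the conclusion fails, there is a tree vertex $t$ outside $N_Y$ that is either the parent of $b$, or a parent of a reticulation outside $N_Y$ whose child is $b$.

If $t$ is an ancestor of a vertex of $N_Y$, then it is a proper ancestor of $\rho$ by Lemma 2(ii). So a directed path from $r$ through $t$ to $b$ avoids $N_Y$. Otherwise, go up from $b$ to $t$ and then down a tree path of the other child of $t$. This admissible path also avoids $N_Y$. Both cases contradict the hypothesis. ∎

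Say that $b$ is *independent along* $N_{ia}$ if, for all $x\in X-\{i,a,b\}$,
$$P(ia|xb)=0\qquad\text{and}\qquad P(iaxb)P(ia)=P(iax)P(iab).$$

**Lemma 8.** *Let $w$ be generic, and let $b$ be independent along $N_{ia}$. Then the neighbour of $b$ is one of the following:*

*(a) a trivial block of $N_{ia}$;*

*(b) a vertex of a block that is a triangle;*

*(c) a reticulation whose parents are trivial blocks.*

*No other leaf attaches in a block in which $b$ attaches.*

*Proof.* By the first equation, Lemma 7 applies with $Y=\{i,a\}$. This settles the case in which $b$ attaches only at trivial blocks.

Suppose that $b$ attaches in a non-trivial block $B$. The irreducible polynomial $Q_B$ divides $P(ia)$ but not $P(iab)$. By the second equation, it divides every $P(iax)$. So, by Lemma 5(i), no other leaf attaches in $B$. By Lemma 3(iii), the only edges joining $B$ to the rest of $N$ are its two bridges and the edges $f_p$ at attachment points of $b$. If the neighbour of $b$ is a reticulation, only two of these are undirected, contradicting Lemma 5(ii). So there are exactly three such edges, and $B$ is a triangle. ∎

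**Test A.** The pair $(a,b)$ *passes* if there is a leaf $i\notin\{a,b\}$ such that $b$ is independent along $N_{ia}$ and $P(ib|xa)=0$ for all $x\in X-\{i,a,b\}$.

**Lemma 9.** *Let $w$ be generic, and let $(a,b)$ pass Test A. Then $\{a,b\}$ is a cherry if the matrix $M(b)$ on $N_{ia}$ is singular, and a triangular cherry otherwise.*

*Proof.* Apply Lemma 8. By (3), no other leaf attaches to the right of an attachment point of $b$. Since every block contains an attachment point, the blocks in which $b$ attaches are the last ones before $a$. So (a) gives a cherry, while (b) and (c) give a triangular cherry. By Lemma 6, $M(b)$ is singular exactly in case (a). ∎

The second test detects a reticulated cherry for which $u$ and $v$ are trivial blocks of one chain.

**Test B.** The pair $(a,b)$ *passes with values* $\alpha,\delta>0$ if there are a leaf $i\notin\{a,b\}$ and numbers $\varepsilon,s>0$ such that the following hold on $N_{ia}$. Here $s'=P(ia)/\alpha$, and $x$ ranges over $X-\{i,a,b\}$.

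- **(B1)** The leaf $b$ is independent along $N_{ia}$, and $M(b)=\varepsilon\Lambda(s)+\delta\Lambda(s')$ with $s\neq s'$.
- **(B2)** $H^+(x,b)\eta_s=0$ for all $x$.
- **(B3)** For some $x$ with $H^+(x,b)\ne0$, either $\xi_{s'}^{T}H^+(x,b)\ne0$, or both $H^-(x,b)\ne0$ and $H^-(x,b)\eta_{s'}=0$.

**Lemma 10.** *Let $w$ be generic, and let $(a,b)$ pass Test B with values $\alpha,\delta$. Then $(a,b)$ is a reticulated cherry with these values.*

*Proof.* By (B1), $M(b)$ is non-singular, so case (b) or (c) of Lemma 8 holds. By (1),
$$M(b)\eta_s=\delta(1-s/s')\,\xi_{s'}\ne0. \tag{6}$$
In case (c), let $p,p'$ be the attachment points of $b$ from left to right, with masses $m,m'$.

For another leaf $x$, write $M(x)=L+K+R$. The three terms collect its attachment points to the left of, between, and to the right of those of $b$. In case (b), $K=0$.

First suppose that $K=0$ for every $x$, and take $x$ as in (B3). By (4),
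$$H^+(x,b)=R^*M(b),\qquad H^-(x,b)=L^*M(b).$$
By (B2) and (B3), $R$ is singular and non-zero. So, by Lemma 6, $R=m_y\Lambda(s_y)$ for a trivial block $y$. Now (B2), (6) and (1) give $s'=s_y$, and hence $\xi_{s'}^TH^+(x,b)=0$. By (B3), $L^*M(b)$ is non-zero and $L^*M(b)\eta_{s_y}=0$. But sliding $y$ changes $s_y$ and fixes $L^*M(b)$, a contradiction.

Thus case (c) holds and $K\neq0$ for some $x$. In particular, $p$ and $p'$ are not adjacent. For this $x$, (4) gives
$$H^+(x,b)=m(K+R)^*\xi_{s_p}\,(1,\ 1/s_p)+m'R^*\xi_{s_{p'}}\,(1,\ 1/s_{p'}).$$
This matrix is singular by (B2), and the two row vectors are independent. Hence $(K+R)^*\xi_{s_p}$ and $R^*\xi_{s_{p'}}$ are linearly dependent, identically in the weights. Also $K^*\xi_{s_p}\ne0$, as its first entry is positive by (2).

Suppose that $R\ne0$. Setting the masses in $K$ to zero shows that $R$ is singular, so $R=m_y\Lambda(s_y)$ for a trivial block $y$. By (1), $K^*\xi_{s_p}$ is then a multiple of $\eta_{s_y}$. Sliding $y$ again gives a contradiction.

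So $R=0$, and (B2) gives $s=s_p$. Comparing (6) with $M(b)=m\Lambda(s_p)+m'\Lambda(s_{p'})$ yields $s'=s_{p'}$ and $\delta=m'$.

Finally, let $x\in X-\{i,a,b\}$ be arbitrary. Then (B2) reads $R^*\xi_{s_{p'}}=0$, which by (2) forces $R=0$. No leaf attaches to the right of $p'$, so $p'$ is adjacent to $a$. Moreover, $w(p'a)=P(ia)/s_{p'}=\alpha$. ∎

The third test uses two auxiliary leaves $c,d\notin\{a,b\}$. For a vertex $z$, put
$$G(z)=\begin{pmatrix}\dfrac{P(ca)P(cdaz)}{P(cda)}-P(caz)&\dfrac{P(ca|zd)}{P(cd)}\\[3mm]
\dfrac{P(cz|ad)}{P(cd)}&\dfrac1{P(cd)}\left(\dfrac{P(da)P(cdaz)}{P(cda)}-P(daz)\right)\end{pmatrix}.$$
Suppose that $z$ lies in a block of $N_{cd}$, $N_{ad}$ or $N_{ca}$ in which the third member of $\{c,d,a\}$ does not attach. With $L,R,C$ as in (3) for that chain, we obtain, respectively,
$$\begin{aligned}
G(z)&=\begin{pmatrix}-L_0&L_1\\R_2&-R_0\end{pmatrix}C,\\
G(z)&=\begin{pmatrix}L_1C_0-L_0C_1&\frac{P(ad)}{P(cd)}(L_1C_2-L_0C_0)\\0&0\end{pmatrix},\\
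G(z)&=\frac{P(ca)}{P(cd)}\begin{pmatrix}0&0\\R_2&-R_0\end{pmatrix}C.
\end{aligned} \tag{7}$$
In each case, a row is non-zero exactly when its off-diagonal entry is positive. If $L,R\ne0$, then $L_1R_2-L_0R_0>0$ by (2), so the matrix multiplying $C$ in the first line is invertible.

**Test C.** The pair $(a,b)$ *passes with values* $\alpha,\delta>0$ if there are distinct leaves $c,d\notin\{a,b\}$ and numbers $\varepsilon,s>0$ such that the following hold, with $M$ taken on $N_{cd}$.

- **(C1)** Both off-diagonal entries of $G(b)$ are positive, and $G(b)\eta_s=0$.
- **(C2)** $M(b)=\varepsilon\Lambda(s)+(\delta/\alpha)M(a)$, and
$$P(cdab)=(\varepsilon+\delta)P(cda),\qquad P(cd|ab)=\delta\big(\alpha P(cd)-P(cda)\big).$$
- **(C3)** $\alpha P(cd|xb)=\delta P(cd|xa)$ for all $x\in X-\{a,b,c,d\}$.

**Lemma 11.** *Let $w$ be generic, and let $(a,b)$ pass Test C with values $\alpha,\delta$. Then $(a,b)$ is a reticulated cherry with these values.*

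*Proof.* Let $Y=\{c,d,a\}$. In this proof, a *point* is an attachment point of $b$ on $N_Y$. The matrix $G(b)=\sum_pm_pG(p)$ is singular by (C1). By Lemma 3(ii), so are $G(p)$ and $G(p)+G(p')$ for all points $p,p'$.

*Step 1. One of the formulas (7) applies to each point $p$.*

Suppose first that $p$ lies in every $Y$-tree. By Lemma 4(i), it is a trivial block of one of the three chains. The third leaf does not attach at $p$, because $p$ has degree two in $N_Y$.

Otherwise, let $F$ be the factor of $P(cda)$ given by Lemma 4(ii). Clearing denominators in $\det G(p)=0$ gives
$$\begin{aligned}
&P(cd)\big(P(ca)P(cdap)-P(cap)P(cda)\big)\big(P(da)P(cdap)-P(dap)P(cda)\big)\\
&\qquad=P(cda)^2\,P(ca|pd)\,P(cp|ad).
\end{aligned}$$
Hence $F$ divides $P(cd)P(ca)P(da)P(cdap)^2$. It does not divide $P(cdap)$, and it is not a monomial. So it is a constant multiple of $Q_B$ for a block $B$ of one of the three chains, and $p\in B$. Since $Q_B$ divides $P(cda)$, Lemma 5(i) shows that the third leaf does not attach in $B$.

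Call a point $p$ *near* if $G(p)=0$, and *far* otherwise.

*Step 2. There is exactly one far point $v$. It is a trivial block of $N_{cd}$, and $a$ attaches on both sides of it.*

By (7), a point $p$ for which both rows of $G(p)$ are non-zero lies on $N_{cd}$ with $L,R\ne0$. Then $M(p)$ is singular, so $p$ is a trivial block by Lemma 6. In view of (C1), it therefore suffices to show that there is at most one far point.

Suppose that there are at least two. By (C1), we can choose distinct points $p,p'$ such that the first row of $G(p)$ and the second row of $G(p')$ are non-zero. Let $B$ be the block given by Step 1 for $p$. It belongs to $N_{cd}$ or $N_{ad}$, and $L\ne0$. If $p'\in B$, then the chain is $N_{cd}$ and $R\ne0$. By the previous paragraph $B$ is then trivial, which is impossible. So $p'\notin B$.

Only its two bridges join $B$ to the rest of $N_Y$. Thus sliding $B$ by $t$ leaves $G(p')$ unchanged. Two $2\times2$ matrices of rank one with singular sum have the same row space or the same column space. Up to a constant factor in its second entry, the first row of $G(p)$ becomes
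$$(L_1C_0-tL_0C_1,\ \ L_1C_2/t-L_0C_0),$$
whose direction varies with $t$. So $G(p)$ and $G(p')$ have the same column space for all but finitely many $t$. In particular, the second row of $G(p)$ is non-zero, so the chain is $N_{cd}$ and $R\ne0$. But now the first column of $G(p)$ is
$$(L_1C_0-tL_0C_1,\ \ tR_2C_1-R_0C_0)^T.$$
Its direction also varies with $t$, because $L_1R_2\ne L_0R_0$. This is a contradiction.

*Step 3. There is exactly one near point $u$. It is a trivial block of $N_{ca}$, with $m_u=\delta$ and $P(ua)=\alpha$.*

By (7), a near point $p$ lies on $N_{ad}$ with $L=0$, or on $N_{ca}$ with $R=0$. In either case, a bridge of $N_Y$ separates $\{p,a\}$ from $\{c,d\}$. The side containing $a$ is part of $N_{ca}$, since any admissible path from $a$ across this bridge can be continued to $c$. By independence of the two sides, the matrix $M(p)$ on $N_{cd}$ is a multiple of $M(a)$, and
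$$\frac{P(cap)}{P(ca)}=\frac{P(cdap)}{P(cda)},\qquad P(cd)P(ap)=P(cd|ap)+P(cdap). \tag{8}$$

Since $G(b)=m_vG(v)$, condition (C1) gives $s=s_v$. The matrix $M(a)$ is non-singular by Step 2 and Lemma 6, so it is not a multiple of $\Lambda(s)$. Hence (C2) gives $m_v=\varepsilon$.

Subtract the contribution of $v$ from the equations in (C2), using $P(cdav)=P(cda)$ and $P(cd|av)=0$. With (8), this gives the following sums over the near points:
$$\sum m_pP(cp)=\frac{\delta}{\alpha}P(ca),\qquad \sum m_pP(cap)=\delta P(ca),\qquad \sum m_pP(ap)=\delta\alpha.$$
On the chain $N_{ca}$, these equations say that $\sum m_pM(p)=\delta\Lambda(P(ca)/\alpha)$. This matrix is non-zero and singular, so the claim follows from Lemma 6.

*Step 4. The pair $(a,b)$ is a reticulated cherry.*

Condition (C3) is now the polynomial identity
$$P(ua)\,P(cd|xb)=m_u\,P(cd|xa). \tag{9}$$
The weight $w(f_u)$ divides $m_u$ but not $P(ua)$. So it divides $P(cd|xb)$ for every $x$. Hence no admissible path from $b$ to another leaf avoids $N_Y$. As $b$ has two attachment points, Lemma 7 shows that its neighbour is a reticulation $h$ with parents $u$ and $v$. These are not adjacent, since otherwise $a$ would attach to $N_{cd}$ only at $v$.

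Let $e$ be the right bridge of $u$ in $N_{ca}$. By Step 3, it is also a bridge of $N_Y$, separating $a$ from $c$ and $d$. Let $D$ be the side containing $a$. The weight $w(e)$ divides $P(ua)$ but not $m_u$. By (9), it divides $P(cd|xa)$ for every $x$.

Put $Z=\{c,d,b\}$. Then $N_Z$ contains $N_{cd}$, $h$ and $u$. An admissible path from $a$ to a leaf outside $Z$ must meet $N_{cd}$ or use $e$, so it meets $N_Z$. Thus Lemma 7 applies to $a$ and $Z$.

By Lemma 2(iii), an admissible path between two leaves of $Z$ lies in $N_Y$, apart from $b$ and $h$. It cannot cross $e$, so $N_Z$ is disjoint from $D$. If $u$ were not adjacent to $a$, then $D$ would contain the neighbour of $a$. If that neighbour is a reticulation, $D$ would contain its parents too. This contradicts Lemma 7.

Hence $u$ is adjacent to $a$, and Step 3 gives the values. ∎

### 3.1 Finding a pair that passes a test

The next lemma makes no genericity assumption. This is why $w'$ can be arbitrary in Theorem 2.

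**Lemma 12.** *Let $N$ be a network with $|X|\ge3$ and any weighting. Then there is a pair $(a,b)$ for which one of the following holds.*

*(i) It is a cherry or a triangular cherry and passes Test A. The matrix $M(b)$ in the test is singular exactly when it is a cherry.*

*(ii) It is a reticulated cherry, and passes Test B or Test C with its own values.*

*Proof.* Fix an orientation with source $r$, and let $u$ be the last tree vertex in a topological order. One child of $u$ is a leaf $a$. The other is a leaf $b$, or a reticulation $h$ whose child is a leaf $b$. In the latter case, let $v$ be the other parent of $h$.

Suppose that $\{a,b\}$ is a cherry or that $v$ is adjacent to $u$. Then a bridge separates $\{a,b\}$ from all other leaves. Factoring at this bridge verifies Test A with $i=r$. The matrix $M(b)$ is a multiple of $\Lambda(s_u)$ in the first case, and a positive combination of $\Lambda(s_u)$ and $\Lambda(s_v)$ in the second. So (i) holds.

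Now let $(a,b)$ be a reticulated cherry. Suppose for the moment that $v$ is a trivial block of $N_{ia}$ for some leaf $i\notin\{a,b\}$. Then $u$ is the last block, and only $b$ attaches at $u$ or $v$. Take $s=s_v$, and note that $s'=s_u$. As $u$ and $v$ lie on every admissible path from $i$ to $a$, (5) gives (B1). Writing $M(x)=L+K$, where $K$ collects the attachment points between $v$ and $u$, (4) gives
$$H^+(x,b)=\varepsilon K^*\Lambda(s),\qquad H^-(x,b)=L^*M(b)+\delta K^*\Lambda(s'). \tag{10}$$
So (B2) holds too, and only (B3) remains to be checked.

Let $\ell$ be the end of a tree path of $v$. Every vertex of this path other than $\ell$ is a trivial block of $N_{r\ell}$. There are three cases.

First, suppose that $\ell=a$, and take $i=r$. All blocks between $v$ and $u$ are trivial, and there is at least one. Let $x$ attach at one of them. For each such block $y$ we have $s'<s_y<s$, so by (1),
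$$\xi_{s'}^T\Lambda(s_y)^*\xi_s=(s/s_y-1)(s'-s_y)<0.$$
Hence $\xi_{s'}^TH^+(x,b)\ne0$ by (10), and (B3) holds.

Second, suppose that $\ell\ne a$ and that $a$ attaches to $N_{r\ell}$ on only one side of $v$. (It cannot attach at $v$, whose third edge is $vh$.) Write $\{r,\ell\}=\{i,x\}$, with $x$ on that side. Both edges of $N_{r\ell}$ at $v$ are bridges of $N_{\{i,x,a\}}$ separating $i$ from $x$ and $a$. So $v$ is a trivial block of $N_{ia}$, and for this $x$ we have $L=0$ and $K\ne0$. By (2), both matrices in (10) are non-zero. Moreover, $H^-(x,b)\eta_{s'}=0$. So (B3) holds.

Third, suppose that $\ell\neq a$ and that $a$ attaches on both sides of $v$. Take $c=r$, $d=\ell$ and $s=s_v$. Since $u$ is the neighbour of $a$, we have $G(u)=0$. So $G(b)=\varepsilon G(v)$, and (7) gives (C1). Conditions (C2) and (C3) follow from (5), because
$$\begin{gathered}
M(u)=M(a)/\alpha,\qquad P(cdau)=P(cdav)=P(cda),\qquad P(cd|av)=P(cd|xv)=0,\\
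P(cd|au)=\alpha P(cd)-P(cda),\qquad P(cd|xu)=P(cd|xa)/\alpha.
\end{gathered}$$
So $(a,b)$ passes Test C. ∎

## 4 Proof of Theorem 2

The induction uses two operations.

Let $\{a,b\}$ be a cherry or a triangular cherry, and let $y$ be the outer end of the third edge leaving the common neighbour or the triangle. To *reduce* $\{a,b\}$, replace everything beyond $y$ on this edge by the leaf $a$, and give $ya$ the weight $P(ya)$.

Let $(a,b)$ be a reticulated cherry. To *cut* $(a,b)$, delete $uh$ and suppress $u$ and $h$. The two new edges are undirected, and each receives the product of the weights of the two edges it replaces.

**Lemma 13.** *Each operation produces a weighted network $(N^-,w^-)$, and $w^-$ is generic if $w$ is. After reducing, the new profile consists of the entries not involving $b$. After cutting, it is determined by the old profile, $(a,b)$, $\alpha$ and $\delta$.*

*Proof.* An orientation of $N$ induces one of $N^-$, with $a$ as the source if the source was in $\{a,b\}$. Every vertex with a child still has a child that is not a reticulation. The new weights lie in $(0,1)$ and are non-constant polynomials in disjoint sets of old weights. So genericity is preserved.

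Entries not involving $b$ do not change under either operation. After cutting, (5) shows that an entry $P(E)$ involving $b$ becomes $P(E)-\delta P(E_u)$, where
$$P(E_u)=\begin{cases}
P(E_a)/\alpha&\text{if }E\text{ does not involve }a,\\
\alpha&\text{if }E=ab,\\
P(ax)&\text{if }E=abx,\\
P(axy)&\text{if }E=abxy,\\
\alpha P(xy)-P(axy)&\text{if }E=ab|xy,\\
0&\text{if }E=ax|by.
\end{cases} \tag{11}$$
This covers every such entry. ∎

*Proof of Theorem 2(i).* First assume that $w$ is generic. By Lemma 1, $(N,w)$ and $(N',w')$ have the same profile. We show that this implies equivalence, by induction on the number of edges of $N$. If $|X|=2$, both networks are a single edge. So let $|X|\ge3$, and apply Lemma 12 to $(N',w')$ to obtain a pair $(a,b)$. The tests depend only on the profile, so $(a,b)$ passes the same test in $(N,w)$.

Suppose that $\{a,b\}$ is a cherry or a triangular cherry of $N'$. By Lemma 9, it is of the same kind in $N$. Reduce it in both networks. By Lemma 13 and induction, the resulting networks are equivalent. Replacing $a$ by a cherry in both, or by a triangular cherry in both, preserves equivalence.

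Now suppose that $(a,b)$ is a reticulated cherry of $N'$. By Lemma 10 or Lemma 11, it is a reticulated cherry of $N$ with the same values. Cut it in both networks. By Lemma 13 and induction, the resulting networks are equivalent. The cut is undone by subdividing the edges at $a$ and $b$ with vertices $u$ and $h$, adding $uh$, and making $h$ a reticulation with child $b$. This also preserves equivalence.

It remains to pass from generic weightings to the complement of a hypersurface. Tree paths of the source and of the reticulations end at distinct leaves other than the source. So a network on $X$ has at most $|X|-2$ reticulations, and there are finitely many choices of $N'$.

By the Tarski–Seidenberg theorem, the set $S$ of weightings for which (i) fails is described by the signs of finitely many non-zero polynomials over $\mathbb Q$. If none of them vanished at some point of $S$, then $S$ would contain an open set, and hence a generic weighting. So their product vanishes on $S$. ∎

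### 4.1 The algorithm

The following recursive algorithm, **Construct Tree-Child**, takes $X$ and a profile as input. It leaves the edges of triangles undirected.

1. If $|X|=2$, return the edge joining the two leaves.
2. Find a pair $(a,b)$ that passes Test A, B or C.
3. If it passes Test A, recurse on $X-\{b\}$ and the entries not involving $b$. In the returned graph, replace $a$ by a cherry $\{a,b\}$ if $M(b)$ is singular, and by a triangular cherry otherwise. Return the result.
4. Otherwise, use the values $\alpha,\delta$ and (11) to compute the profile after cutting, and recurse. Undo the cut in the returned graph, and return the result.

*Proof of Theorem 2(ii).* For a generic weighting, the algorithm is correct by Lemmas 9–13. Computing the profile takes $O(|X|^4)$ operations.

There are $O(|X|^4)$ choices for $a$, $b$ and the auxiliary leaves of a test. For each choice, the numbers in the test are forced. In Test B, any non-zero $H^+(x,b)$ determines $s$. Then (6) determines $s'$ and $\delta$, and hence $\alpha$ and $\varepsilon$. In Test C, (C1) determines $s$. By Step 3 of Lemma 11, the test can succeed only if $M(a)$ is non-singular. The first two equations of (C2) then determine $\varepsilon$, $\delta$ and $\alpha$.

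So each choice is checked in $O(|X|)$ operations, and each call uses $O(|X|^5)$. Every recursive call removes a leaf or a reticulation, so there are at most $2|X|$ calls. The total is $O(|X|^6)$.

Finally, fix the order of the search and stop after $2|X|$ calls. The weightings on which the algorithm fails then form a semi-algebraic set defined over $\mathbb Q$ that contains no generic weighting. As in (i), it lies in a hypersurface. ∎

## 5 Triangle-Free Networks

For triangle-free networks, equivalence is isomorphism, and the same induction recovers numerical parameters. The *reduced weights* of $(N,w)$ are

- the weights of the edges not incident with a reticulation, and
- the products $w(ph)w(hc)$, where $h$ is a reticulation with parent $p$ and child $c$.

The probability that $c$ is joined to $p$ through $h$ is $w(ph)w(hc)$. So the distribution on $X$ depends only on the reduced weights, and nothing more can be identified (compare [6, Section 3.1]).

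**Theorem 3.** *Let $N$ be a triangle-free strongly tree-child network on $X$ with $k$ reticulations. For all $w$ outside a proper algebraic set, every weighted strongly tree-child network with the same distributions on sets of at most four leaves is isomorphic to $N$, with the same reduced weights. In particular, the Jukes–Cantor model on $N$ has dimension $2|X|-3+2k$.*

*Proof.* Follow the induction for Theorem 2(i), noting that neither operation creates a triangle. For a single edge $ab$, the weight is $P(ab)$.

For a cherry with common neighbour $z$, the matrix in Test A is
$$M(b)=w(zb)\,\Lambda\big(P(ia)/w(za)\big).$$
It determines $w(za)$ and $w(zb)$. The remaining reduced weights are those of $N^-$, after dividing the ones that involve the new edge at $a$ by $w(za)$.

For a reticulated cherry, the reduced weights $\alpha$ and $\delta$ agree in the two networks. The remaining ones are those of $N^-$, after dividing the ones that involve the new edge at $a$ by $\alpha$.

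The passage from generic weightings to the complement of an algebraic set is as before. Finally, $N$ has $2|X|-3+3k$ edges, and so $2|X|-3+2k$ reduced weights. These range over an open set, which gives the dimension. ∎

At level one, dimensions of group-based network models are studied in [5]. Theorem 3 applies in particular to the normal networks of [12] when an outgroup is specified. Such a network has no triangle, since a triangle contains a shortcut, and the outgroup locates the root. Thus a rooted binary normal network with an outgroup is generically determined by its site-pattern distributions on four leaves.
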